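\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{remas}[theo]{Remarks}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\F{{\bf F}}
\def\A{{\bf A}}
\def\I{{\bf I}}
\def\PP{{\bf P}}
\def\G{{\bf G}_m}
\def\Ga{{\bf G}_a}
\def\calo{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\nr{{\rm nr}}
\def\ul{\underline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{Tr}

\title[Weak approximation for tori]{Weak approximation for tori over function fields of curves over arbitrary higher local fields}
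\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\noindent{\small{\bf Abstract.} Let $K$ be the function field of a curve over a $d$-local field $k$, with no restriction on the characteristic of $k$ or of its residue fields. For every $K$-torus we describe the defect of weak approximation by a nondegenerate pairing with a group of Tate--Shafarevich type, $p$-primary torsion included. We then determine when unramified cohomology is enough. The reciprocity obstruction is the only one if $k$ is a local field of any characteristic, and this fails for every $k$ with $d\geq 2$.}\bigskip

\section{Introduction}

Harari, Scheiderer and Szamuely \cite{HSS} proved two theorems on weak approximation for a torus $T$ over the function field $K$ of a $p$-adic curve. The first describes the closure of $T(K)$ in the product of the local points by means of a Tate--Shafarevich group of the dual torus. The second says that this closure is cut out by unramified classes of degree $3$.

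Izquierdo \cite{Iz} extended the first theorem to curves over the higher local fields $k_1((t_2))\cdots((t_d))$ with $k_1$ a $p$-adic field. Later results on reductive groups (\cite{Ti}, \cite{LLP}) and on homogeneous spaces \cite{Ng} rest on duality theorems of the same kind. These depend on the finiteness of the cohomology of the base field with finite coefficients, which fails at $p$ for fields such as $\F_p((t))$ and $\Q_p\{\{t\}\}$. For the $p$-part there are duality theorems for split tori on curves over local fields of characteristic $p$ (Krishna, Rathore and Sadhukhan \cite{KRS}) and for finite modules over two-dimensional local fields (Galet \cite{Ga}).

Here we remove all hypotheses on characteristics. Let $k$ be any $d$-local field with $d\geq 1$, and $K$ the function field of a smooth proper $k$-curve $X$. For a $K$-torus $T$ with character module $\widehat T$ put $T'=\widehat T\otimes\Z(d)[d]$. When $d=1$ this is the dual torus.

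\begin{theo}\label{intro1} {\rm (= Theorem \ref{mainwa} $b)$)}
Let $\overline{T(K)}$ be the closure of $T(K)$ in the product of the $T(K_v)$ over the closed points $v$ of $X$. The local pairings induce exact sequences
$$0\to\overline{T(K)}\to\prod_v T(K_v)\to\Hom(\Sha^2_\omega(T'),\Q/\Z),$$
$$0\to\Sha^2(T')\to\Sha^2_\omega(T')\to\bigoplus_v H^2(K_v,T')\to\Hom(T(K),\Q/\Z).$$
The resulting pairing between $\prod_vT(K_v)/\overline{T(K)}$ and $\Sha^2_\omega(T')/\Sha^2(T')$ has trivial kernel on both sides.
\end{theo}

The group $\Sha^2(T')$ consists of the classes in $H^2(K,T')$ that vanish at all $v$, and $\Sha^2_\omega(T')$ of those that vanish at almost all $v$. Over the fields considered in \cite{HSS} and \cite{Iz} one recovers their four-term sequences (Remark \ref{finitecase}). In general the defect can be infinite already at a single place (Proposition \ref{infinite}).

Next we ask whether unramified classes suffice. Following Colliot-Th\'el\`ene (see \cite{CTPS}), evaluation at local points gives a pairing
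\begin{equation}\label{nrpairing}
\prod_vT(K_v)\times H^{d+2}_\nr(K(T),\Q/\Z(d+1))\to\Q/\Z
\end{equation}
whose left kernel contains $\overline{T(K)}$. As far as we know, equality had been established only for $p$-adic $k$. We settle the question for all $k$.

\begin{theo}\label{intro2} {\rm (= Theorems \ref{recyes} and \ref{recno})}

a) If $k$ is a local field of any characteristic, the left kernel of $(\ref{nrpairing})$ equals $\overline{T(K)}$ for every $K$-torus $T$.

b) For every $d$-local field $k$ with $d\geq 2$ there is a torus over $K=k(x)$ for which the left kernel is strictly larger than $\overline{T(K)}$.
\end{theo}

We do not pass through a Poitou--Tate sequence. The main tool is an extension theorem of Hahn--Banach type for characters of commutative algebraic groups over $k$ (Theorem \ref{hb}). It allows us to extend a character of the defect to a power of a generalized Jacobian of a curve splitting $T$. There the character is represented by a cohomology class, which we corestrict to $K$. Generalized Jacobians play a related role in \cite{SvH} and \cite{KRS}, and the use of N\'eron models and Greenberg transforms in duality theory goes back to B\'egueri. The arithmetic input is Kato's existence theorem \cite{Ka00}.

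\bigskip
\noindent{\bf Notation and conventions.}\smallskip

\noindent{\em Groups.} All group schemes are commutative, apart from ${\rm GL}_r$. A {\em character} of an abelian group is a homomorphism to $\Q/\Z$ {\em of finite order}. The Witt vectors of length $m$ are denoted by $W_m$, with Frobenius $\phi$, Verschiebung $V$ and Teichm\"uller map $[\ ]$.\smallskip

\noindent{\em Higher local fields.} A field $k=k_d$ is $d$-local if there are fields $k_0,\dots,k_d$, with $k_0$ finite of characteristic $p$ and $k_i$ complete discretely valued with residue field $k_{i-1}$. For $d\geq 1$ we write $\calo$ for the discrete valuation ring of $k$ and $\kappa=k_{d-1}$. We fix lifts $t_i\in k$ of uniformizers of the $k_i$ and put $\pi=t_d$. In characteristic $p$ we choose them so that $k=k_0((t_1))\cdots((t_d))$.\smallskip

\noindent{\em Cohomology.} We write $\Z(i)$ for the \'etale motivic complex. Modulo an invertible integer $n$ it is $\mu_n^{\otimes i}$, and modulo $p^r$ in characteristic $p$ it is $W_r\Omega^i_{\log}[-i]$ \cite{GL}. For a field $\Omega$ and $q\geq1$ set
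$$H^q(\Omega)=H^q(\Omega,\Q/\Z(q-1))=H^{q+1}(\Omega,\Z(q-1)).$$
By Kato (\cite{Ka80}, \cite{Ka82}), $k$ has cohomological dimension $d+1$, and there is an isomorphism $\inv: H^{d+1}(k)\to\Q/\Z$ compatible with residues and corestrictions.\smallskip

\noindent{\em Function fields.} The curve $X$ is smooth, proper and geometrically integral over $k$. For a closed point $v$, the completion $K_v$ is $(d+1)$-local, with valuation ring $\calo_v$, uniformizer $\pi_v$ and residue field $k(v)$. In characteristic $0$ we use the coefficient field of $\calo_v$ containing $k$. The local invariants of a class in $H^{d+2}(K)$ have sum zero, and likewise over finite extensions of $K$ (see \cite{Ka86}, \S1 and \cite{JSS} for the $p$-part). We call this the {\em reciprocity law}.\smallskip

\noindent{\em Tori.} Let $M$ be the cocharacter module of $T$. Since $T=M\otimes\Z(1)[1]$, the cup product gives local pairings
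$$\langle\ ,\ \rangle_v:\ T(K_v)\times H^2(K_v,T')\to H^{d+2}(K_v)=\Q/\Z.$$
If $T$ is split by a Galois extension $L/K$ with group $G$, it has a flasque resolution
\begin{equation}\label{flasque}
1\to F\to P\to T\to 1
\end{equation}
split by $L$ \cite{CTS}. This means that $P$ is quasi-trivial and that, for each subgroup $H\subset G$, the $H$-invariant cocharacters of $P$ map onto $M^H$.

\section{Continuous characters of algebraic groups}\label{one}

In this section we allow $d=0$. By a {\em $k$-group} we mean an abelian group $A$, together with a smooth connected algebraic group $A^0$ over $k$ and an embedding $A^0(k)\subset A$ with finitely generated cokernel. A morphism is a homomorphism $A\to B$ together with a homomorphism $A^0\to B^0$ inducing it on $A^0(k)$. The kernel of a morphism $f$ is a $k$-group: take the identity component of the Zariski closure of $\Ker f\cap A^0(k)$, which is smooth. Hence fibre products are $k$-groups as well.

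For $d\geq1$ we define {\em $\calo$-groups} in the same way. Now $A^0$ is a smooth separated $\calo$-group scheme with connected fibres and $A^0(\calo)\subset A$. Morphisms from $\calo$-groups to $k$-groups are defined using the generic fibre. For an $\calo$-group $A$ we put $A^{(N)}=\Ker(A^0(\calo)\to A^0(\calo/\pi^N))$.

We shall use two structure results. Call a $k$-group $A$ {\em wound} if $A^0$ contains no copy of $\Ga$.

\begin{itemize}
\item[(N)] If $A$ is wound, then $A^0$ has a N\'eron lft-model with finitely generated component group (\cite{BLR}, 10.2, Theorem 2 and its proof). The identity component of this model makes $A$ an $\calo$-group. Every morphism from an $\calo$-group to the $k$-group $A$ is then a morphism of $\calo$-groups.
\item[(U)] In characteristic $0$, the group $A^0$ is an extension of a semi-abelian variety by a vector group. In characteristic $p$, the subgroup $p^eA^0$ is semi-abelian for large $e$. The quotient by it is unipotent, so $p^eA^0$ is the kernel of a homomorphism $h:A^0\to W_m^s$ (\cite{DG}, V, \S1, 2.5).
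\end{itemize}

We also need a Greenberg transform over the possibly imperfect field $\kappa$. If $\kappa$ has characteristic $p$, a $\kappa$-algebra $\Lambda$ is {\em relatively perfect} if its relative Frobenius is bijective. It then has a unique flat and formally \'etale lift $\calo_N(\Lambda)$ over $\calo/\pi^N$ (\cite{Ka82}, \S1, Lemma 1; \cite{Ka00}, \S1.1). If $\kappa$ has characteristic $0$, we fix a coefficient field, call all algebras relatively perfect, and put $\calo_N(\Lambda)=\calo/\pi^N\otimes_\kappa\Lambda$. The following lemma belongs to the theory of Bertapelle and Suzuki \cite{BS}.

\begin{lem}\label{greenberg}
Let $\mathcal A$ be a smooth separated $\calo$-group scheme with connected fibres. On relatively perfect algebras, the functor $\Lambda\mapsto\mathcal A(\calo_N(\Lambda))$ agrees with the functor of points of a smooth connected algebraic $\kappa$-group $\mathcal A_N$, which is affine if $\mathcal A$ is. A homomorphism between two such functors comes from a homomorphism $\mathcal A_N\to\mathcal B_N$, for a suitable choice of $\mathcal A_N$.
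\end{lem}

\begin{proof}
In residue characteristic $0$ take the Weil restriction. Otherwise, for a smooth connected $\kappa$-group $H$ let $H_i$ be its Weil restriction along the $i$-th power of Frobenius. The $H_i$ are smooth and connected, and have the same points as $H$ in relatively perfect algebras. They form an inverse system with affine transition maps, whose limit $H^{\rm RP}$ is the universal relatively perfect scheme over $H$. A homomorphism from $H^{\rm RP}$ to an algebraic group comes from some $H_i$. This gives the last assertion.

For the first we use induction on $N$, starting from the special fibre. By smoothness, the map $\mathcal A(\calo_{N+1}(\Lambda))\to\mathcal A(\calo_N(\Lambda))$ is onto with kernel ${\rm Lie}(\mathcal A_\kappa)\otimes\Lambda$. Put $H=\mathcal A_N$. Choose a finite affine cover $(U_i)$ of $H$ and sections $s_i$ of this map over the $U_i^{\rm RP}$. The extension is described by the vector-valued functions
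\begin{equation}\label{cocycle}
s_i-s_j,\qquad s_i(x)+s_j(y)-s_l(x+y),
\end{equation}
subject to the identities expressing gluing, associativity and commutativity. These finitely many functions and identities descend to a finite level of $H^{\rm RP}$. There they define an extension by a vector group, which we take as $\mathcal A_{N+1}$.
\end{proof}

Thus $A/A^{(N)}$ is a $\kappa$-group for each $\calo$-group $A$. We define {\em continuous} characters by induction on $d$.
\begin{itemize}
\item For $d=0$ all characters of a $k$-group are continuous.
\item A character of an $\calo$-group $A$ is continuous if it comes from a continuous character of the $\kappa$-group $A/A^{(N)}$ for some $N$.
\item A character of a $k$-group is continuous if its pullback along every morphism from an $\calo$-group is continuous.
\end{itemize}
The next theorem is proved within the same induction. Applied to bijective morphisms over $\kappa$, it shows that the choices in Lemma \ref{greenberg} do not matter. By induction, continuous characters form a group and are preserved by pullback, and continuity depends only on the restriction to the points of $A^0$.

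\begin{theo}\label{hb}
Let $f:A\to B$ be a morphism of $k$-groups and $n>0$. Every continuous character $\chi$ of $A$ that vanishes on $f^{-1}(nB)$ has the form $\psi\circ f$, where $\psi$ is a continuous character of $B$ with $n\psi=0$.
\end{theo}

\begin{proof}
For $d=0$ this is the injectivity of $\Z/n$ as a module over itself. Assume $d\geq1$.\smallskip

\noindent{\em Step 1: the same statement holds for $\calo$-groups.} Suppose $\chi$ comes from a continuous character of $A/A^{(N)}$. We claim that $\chi$ vanishes on $f^{-1}(nB+B^{(N')})$ for some $N'\geq N$.

Choose a finite set $Z\subset A$ with $A=Z+A^0(\calo)+nA$. As $\chi$ kills $nA$, it is enough to consider elements $a=z+x$ with $z\in Z$ and $x\in A^0(\calo)$. Suppose $f(a)\equiv nb$ modulo $B^{(N')}$. Multiplication by $n$ has finite fibres on $B/B^0(\calo)$. So $b=z'+y$, where $y\in B^0(\calo)$ and $z'$ lies in a finite set independent of $a$ and $N'$. Thus $(x,y)$ satisfies modulo $\pi^{N'}$ one of finitely many equations
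$$f(x)-ny=nz'-f(z)$$
with right hand side in $B^0(\calo)$. Each of them defines an $\calo$-scheme of finite type. By Greenberg's approximation theorem \cite{Gr}, if $N'$ is large then every solution modulo $\pi^{N'}$ is congruent modulo $\pi^N$ to an exact solution $(x',y')$. Then $f(z+x')\in nB$, so $\chi(a)=\chi(z+x')=0$.

This proves the claim. Now apply the theorem over $\kappa$ to $A/A^{(N')}\to B/B^{(N')}$.\smallskip

\noindent{\em Step 2: the case where $B$ is wound.} By (N) we may view $B$ as an $\calo$-group, with the same continuous characters. Dividing $A$ successively by copies of $\Ga$, we reach a wound quotient $\bar A$. The map $f$ factors through $\bar A$, and hence so does $\chi$.

There is a morphism from an $\calo$-group $C$ to $A$ such that $C\to\bar A$ is onto. To see this, start from the $\calo$-model of $\bar A^0$ given by (N). If $\mathcal H$ is a smooth $\calo$-model of a group $H$, an extension of $H$ by $\Ga$ is described by functions (\ref{cocycle}) attached to a finite affine cover of $\mathcal H$. They become integral after multiplication by a power of $\pi$. So the extension has a model which is an extension of $\mathcal H$ by $\Ga$, and whose $\calo$-points map onto $\mathcal H(\calo)$. Repeating this gives $C^0$. We take for $C$ the product of $C^0(\calo)$ with a suitable free abelian group of finite rank.

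Step 1 for $C\to B$ gives $\psi$ such that $\psi\circ f=\chi$ on the image of $C$, and therefore on $A$.\smallskip

\noindent{\em Step 3: the general case.} In characteristic $0$ the points of the vector subgroup of $B^0$ lie in $nB$. We divide by them and apply Step 2.

In characteristic $p$, take $h:B^0\to W_m^s$ as in (U). For $r\geq 1$ let $B_r$ be the $k$-group of points of the finite \'etale cover of $B^0$ given by
\begin{equation}\label{ascover}
\phi(x)-x=[\pi^{1+p^mr}]\,\phi^m(h(b)),\qquad (b,x)\in B^0\times W_m^s.
\end{equation}
We check that $B_r$ is wound. On a subgroup $\Ga$ the map $h$ would be nonzero, because $\Ker h$ is semi-abelian. Choose a factor $W_m$ where it is nonzero, and let $g$ be its first nonzero coordinate, of index $j<m$. Then $g$ is a nonconstant polynomial and $x_j^p-x_j=(\pi^{1+p^mr}g^{p^{m-j}})^{p^j}$. Hence $\pi^{1+p^mr}g^{p^{m-j}}=y^p-y$ for a polynomial $y$. Comparing leading coefficients gives $\pi\in k^p$, a contradiction.

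Let $B_0\subset B$ be a finitely generated subgroup mapping onto $B/B^0(k)$, viewed as a $k$-group with trivial identity component. By Hensel's lemma the images of the $B_r$ with $r\geq0$ generate $B$.

Put $A_{-1}=A\times B$, mapping to $B$ by $(a,b)\mapsto f(a)+nb$. Put $A_r=A_{r-1}\times B_r$, mapping to $B$ by the sum. We construct compatible continuous characters $\chi_r$ of $A_r$ that vanish on $\Ker(A_r\to B)$, starting from $\chi_{-1}(a,b)=\chi(a)$. Given $\chi_{r-1}$, its pullback to $A_{r-1}\times_BB_r$ vanishes on the preimage of $nB_r$. By Step 2 this pullback comes from a continuous character $\psi_r$ of $B_r$, and $\chi_r=\chi_{r-1}\oplus\psi_r$ has the required property. In the limit we obtain a character $\psi$ of $B$ with $n\psi=0$ and $\psi\circ f=\chi$, whose pullback to each $B_r$ is continuous.

Finally let $C\to B$ be a morphism from an $\calo$-group. For large $r$, the right hand side of (\ref{ascover}) extends to a homomorphism $C^0\to W_m^s$ over $\calo$ that is zero on the special fibre. Then (\ref{ascover}) defines an \'etale cover of $C^0$, split on the special fibre. Its identity component maps to $B_r$, and it maps isomorphically to $C^0$ modulo every power of $\pi$. So the pullback of $\psi$ to $C$ is continuous.
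\end{proof}

\begin{cor}\label{hbcor}
Let $f:A\to B$ be a morphism of $k$-groups.

a) The torsion subgroup of $A$ has finite exponent.

b) If the torsion subgroup of $B/f(A)$ has finite exponent, every continuous character of $A$ vanishing on $\Ker f$ comes from a continuous character of $B$. The hypothesis holds if $A=A^0(k)$ and $B=B^0(k)$ with $A^0$, $B^0$ affine.

c) If $B/f(A)$ has finite exponent, its elements are separated by the continuous characters of $B$ vanishing on $f(A)$.

d) Let $Q$ be a smooth connected affine group over $k$. Every continuous character of $Q(k)$ is the pullback of a continuous character along a homomorphism $Q\to R\times W_m^s$, where $R$ is a quasi-trivial torus and $s=0$ in characteristic $0$.
\end{cor}

\begin{proof}
$a)$ This is clear for $d=0$. For $d\geq1$ we reduce by (U) to semi-abelian $A^0$, and view $A$ as an $\calo$-group. The group $A^{(N)}$ has a separated filtration by $\kappa$-vector spaces, so its torsion is $p$-primary. For large $N$ it meets the finite group $A[p]$ trivially. Hence the torsion of $A$ embeds in the $\kappa$-group $A/A^{(N)}$, and we conclude by induction.

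$b)$ If $e$ kills the torsion of the cokernel and $n$ kills the character, then the character vanishes on $f^{-1}(neB)$, so the theorem applies. In the affine case the cokernel is an extension of a subgroup of $(B^0/f(A^0))(k)$ by a subgroup of $H^1_{\rm fppf}(k,\Ker(A^0\to B^0))$. The former is covered by $a)$, and the latter has finite exponent.

$c)$ Let $b\in B$ have order $n>1$ in the cokernel. Apply $b)$ to the morphism $A\times\Z\to B$, $(a,j)\mapsto f(a)+jb$, and to the character $(a,j)\mapsto j/n$.

$d)$ In characteristic $0$ the vector part of $Q$ is killed by all characters. In characteristic $p$ the map $(p^e,h):Q\to p^eQ\times W_m^s$ is injective on $k$-points, and $p^eQ$ is a torus. In both cases embed the torus in a quasi-trivial one and use $b)$.
\end{proof}

\section{Duality results: local and global}\label{two}

We now show that the characters we need come from cohomology. First we compare our notion of continuity with Kato's.

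Let $\mathcal F_0$ be the category of finite sets and $\mathcal F_d={\rm ind}({\rm pro}(\mathcal F_{d-1}))$. In \cite{Ka00}, \S1.2, the field $k$ is lifted to a ring object $\ul k$ of $\mathcal F_d$ as follows. For $Z\in\mathcal F_{d-1}$ the $\kappa$-algebra $\Hom(Z,\ul\kappa)$ is relatively perfect, and $\ul{\calo/\pi^N}$ represents $Z\mapsto\calo_N(\Hom(Z,\ul\kappa))$. These objects form a pro-object $\ul\calo$, and the $\pi^{-r}\ul\calo$ form the ind-object $\ul k$. An affine $k$-variety $Q$ then gives an object $Q(\ul k)$. Call a character of $Q(k)$ {\em Kato-continuous} if it is induced by a morphism from $Q(\ul k)$ to a finite set.

Let $k'/k$ be a finite extension. The uniqueness of formally \'etale lifts (\cite{Ka00}, Proposition 2) gives, by induction on $d$,
\begin{equation}\label{ringobj}
\ul{k'}=k'\otimes_k\ul k,\qquad \ul{\calo_v/\pi_v^N}=(\calo_v/\pi_v^N)\otimes_k\ul k .
\end{equation}
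In residue characteristic $0$ we choose the coefficient fields compatibly, as we may by \cite{Ka00}, Lemma 2.

\begin{lem}\label{compare}
For a smooth connected affine group $Q$ over $k$, a character of $Q(k)$ is continuous if and only if it is Kato-continuous.
\end{lem}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Let $\mathcal Q$ be a smooth affine $\calo$-model of $Q$ with connected fibres. Then $\mathcal Q(\ul\calo)$ is the pro-object formed by the $\mathcal Q_N(\ul\kappa)$. By induction, a character of the $\calo$-group $\mathcal Q(\calo)$ is therefore continuous exactly when it is induced by a morphism from $\mathcal Q(\ul\calo)$ to a finite set.

Let $C\to Q(k)$ be a morphism from an $\calo$-group. Then $C^0$ maps to a model $\mathcal Q$ as above. Indeed, $C^0$ stabilizes a lattice in a faithful representation of $Q$, since its matrix coefficients are bounded. Take the closure of $Q$ in the corresponding ${\rm GL}_r$ over $\calo$, then its group smoothening (\cite{BLR}, 7.1, Theorem 5), then the identity component. It follows that Kato-continuous characters are continuous.

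For the converse, Corollary \ref{hbcor} $d)$ reduces us to $Q=W_m$ or $Q=R_{k'/k}\G$. In the first case $Q(\ul k)$ is the ind-object formed by the $[\pi^{-r}]W_m(\ul\calo)$. In the second, by (\ref{ringobj}) and \cite{Ka00}, Proposition 4, it is formed by the finite unions of cosets of $\mathcal Q(\ul\calo)$, where $\mathcal Q$ is the Weil restriction of $\G$ from the valuation ring of $k'$. A continuous character is induced by a morphism on each piece. These morphisms are compatible because they are determined by their values on points (\cite{Ka00}, Lemma 1).
\end{proof}

By this lemma and (\ref{ringobj}), the results of Kato that we need (\cite{Ka00}, Theorem 2 for $K_1$, and Proposition 3) read as follows.
\begin{itemize}
\item[(K1)] For $k'/k$ finite separable, $c\mapsto\inv(c\cup-)$ is an isomorphism from $H^d(k')$ onto the group of continuous characters of $(R_{k'/k}\G)(k)=k'^\times$.
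\item[(K2)] In characteristic $p$, the continuous characters of $\Ga(k)$ form a one-dimensional $k$-vector space.
\end{itemize}

\begin{prop}\label{localdual}
The pairing $\langle\ ,\ \rangle_v$ identifies $H^2(K_v,T')$ with the group of continuous characters of the $K_v$-group $T(K_v)$. In particular, these characters are locally constant for the $v$-adic topology.
\end{prop}

\begin{proof}
For quasi-trivial tori this is (K1) over $K_v$. In general choose an exact sequence $1\to T\to P_0\to P_1$ with $P_0$, $P_1$ quasi-trivial. By Corollary \ref{hbcor} $b)$, the group of continuous characters of $T(K_v)$ is the cokernel of the map between those of $P_1(K_v)$ and $P_0(K_v)$. The same holds for $H^2(K_v,T')=H^{d+1}(K_v,\widehat T\otimes\Q/\Z(d))$, provided that
$$H^{d+2}(K_v,N\otimes\Q_\ell/\Z_\ell(d))=0$$
for all Galois lattices $N$ and primes $\ell$.

If $\ell$ is the characteristic, this follows from ${\rm cd}_\ell(K_v)\leq1$. Otherwise corestrictions are surjective in the top degree $d+2$. So we may replace $K_v$ by a finite separable extension $\Omega$ and assume $N=\Z$. For the same reason, $H^{d+2}(\Omega,\mu_{n}^{\otimes d})$ with $n=\ell^r$ is a quotient of the Galois coinvariants of $H^{d+2}(\Omega(\mu_n),\mu_n^{\otimes d})=\Z/n(-1)$. It is therefore killed by the number of roots of unity in $\Omega$, which is finite. The direct limit over $r$ is divisible, hence zero.

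The last assertion follows from (N).
\end{proof}

Suppose that $k$ has characteristic $p$. For a field $\Omega\supset k$ and $w\in W_m(\Omega)$, let $\{w\}\in H^{d+1}(\Omega)$ be the product of the Artin--Schreier--Witt class of $w$ with $t_1\cup\dots\cup t_d$. For $w\in W_m(k)$ put $\psi_m(w)=\inv\{w\}$. Then $\psi_m\circ\phi=\psi_m$ and $\psi_m\circ V=\psi_{m-1}$.

\begin{lem}\label{witt}
Every continuous character of $W_m(k)$ has the form $\psi_m\circ g$ for an endomorphism $g$ of the algebraic group $W_m$ over $k$.
\end{lem}

\begin{proof}
We first show that $\psi_m$ is continuous. Let $b$ run through the monomials in the $t_i$ whose exponents lie in $[0,p^m)$ and are not all divisible by $p$. Modulo $p^m$, the symbol $t_1\cup\dots\cup t_d$ is a product of $b$ with another class. The product of $c\in k^\times$ with the Artin--Schreier--Witt class of $[c]$ is zero. Since
$$[b]\phi^m(w)=\sum_iV^i\phi^i[bw_i^{p^{m-i}}],$$
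it follows that $\psi_m$ kills the images of the homomorphisms $w\mapsto V^j([b]\phi^m(w))$. It also kills the image of $\phi-1$.

The quotient $k/((\phi-1)k+\sum_bbk^{p^m})$ is the group $H^1(k,\Omega^d_{\log})\cong\Z/p$, the isomorphism being given by $\psi_1$. Filtering by $V$, we see that the images above generate a subgroup of finite index in $W_m(k)$. So there is a surjective morphism of $k$-groups $A\to W_m(k)$ such that $\psi_m$ vanishes on $A^0(k)$. By Corollary \ref{hbcor} $b)$, $\psi_m$ is continuous.

Now let $\chi$ be a continuous character. By (K2) there is $c\in k$ with $\chi(V^{m-1}[x])=\psi_1(cx)$ for all $x\in k$. The character $w\mapsto\psi_m([c]\phi^{m-1}(w))$ takes the same values on these elements. The difference is thus a character of $W_{m-1}(k)$, continuous by Corollary \ref{hbcor} $b)$, and we conclude by induction on $m$.
\end{proof}

We turn to the global statement. Let $L/K$ be finite separable, with field of constants $k'$ and id\`ele group $\I_L$. Let $Y$ be its regular proper model over $k$. It is generically smooth, but need not be smooth. For a nonzero effective divisor $\mm$ on $Y$, let $U_\mm$ be the group of unit id\`eles congruent to $1$ modulo $\mm$. Then
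$$\pic(Y,\mm)=\I_L/L^\times U_\mm$$
classifies line bundles trivialized along $\mm$. It is the group of $k$-points of the rigidified Picard scheme, which is smooth (\cite{BLR}, Chapter 8). So it is a $k$-group, whose identity component is the generalized Jacobian $J$.

\begin{prop}\label{existence}
Assume that $Y$ has a smooth point with residue field $k'$. Then every continuous character $\chi$ of $\pic(Y,\mm)$ has the form
$$(x_w)\mapsto\sum_w\inv_w(\beta\cup x_w)$$
for some $\beta\in H^{d+1}(L)$.
\end{prop}

\begin{proof}
Let $n$ kill $\chi$. Choose an affine subgroup scheme $J_a\subset J$ such that $J/J_a$ is an abelian variety (\cite{BLR}, 9.2, Theorem 1). The homomorphism $J\times J_a\to J$, $(x,y)\mapsto nx+y$, is surjective, and its kernel $N$ is affine. In a faithful representation, $N$ generates a commutative $k$-algebra. So $N$ embeds in the unit group $U$ of that algebra, and $H^1(\Omega,U)=0$ for all fields $\Omega\supset k$. The pushout $E=(J\times J_a\times U)/N$ sits in exact sequences
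$$0\to U\to E\stackrel q\to J\to0,\qquad 0\to J\to E\to Q\to0,$$
where $Q$ is affine and the restriction of $q$ to $J$ is multiplication by $n$.

It follows that $\chi\circ q$ vanishes on the kernel of $E(k)\to Q(k)$, and that $n$ kills the cokernel. Apply Corollary \ref{hbcor} $b)$ and $d)$, then (K1) and Lemma \ref{witt}. We obtain finite separable extensions $k'_i/k$, classes $c_i\in H^d(k'_i)$, and homomorphisms $g_i:E\to R_{k'_i/k}\G$ and $g:E\to W_m$ with the following property. If we put
$$\alpha_\Omega(e)=\sum_i\cores_{k'_i\otimes\Omega/\Omega}(c_i\cup g_i(e))+\{g(e)\}\in H^{d+1}(\Omega)$$
for a field $\Omega\supset k$ and $e\in E(\Omega)$, then $\inv\alpha_k(e)=\chi(q(e))$. In characteristic $0$ the term $\{g(e)\}$ is absent. For $\Omega/k$ finite separable, the projection formula gives
\begin{equation}\label{trace}
\inv\alpha_\Omega(e)=\chi(\tr_{\Omega/k}q(e)).
\end{equation}

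Since $k'$ is complete, we may choose a smooth $k'$-point $y_0$ outside $\mm$. It defines an Abel--Jacobi map $\iota$ from the smooth locus of $Y-\mm$ to $J$. For a closed point $w$ of this locus that is separable over $k$, the trace of $\iota(w)$ is the class of $w-[k(w):k']y_0$.

Lift the generic point $\iota\in J(L)$ to $e\in E(L)$. Let $\beta$ be the sum of $\alpha_L(e)$ and the class in $H^{d+1}(k')$ of invariant $\chi(y_0)$. Let $w$ be a separable point as above at which $e$ is regular. Then $\beta$ is unramified at $w$, and by (\ref{trace}) its value at $w$ has invariant $\chi(w)$. So $\inv_w(\beta\cup x)=\pm\, {\rm ord}_w(x)\chi(w)$ for $x\in L_w^\times$. The sign is independent of $w$, and we absorb it in $\beta$.

By the reciprocity law and (K1), the class $\beta$ defines a character of $\pic(Y,\mm')$ for some $\mm'\geq\mm$. We may assume that $Y$ is smooth and $e$ is regular outside $\mm'$. This character agrees with $\chi$ on the separable points outside $\mm'$, so it remains to see that these generate $\pic(Y,\mm')$. Take a line bundle of large degree with a trivialization along $\mm'$. The sections extending the trivialization form an affine space. Having a double zero at a given geometric point outside $\mm'$ is a condition of codimension $2$. As $k$ is infinite, some such section has \'etale zero scheme.
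\end{proof}

\section{The defect of weak approximation}\label{wa}

For a finite set $S$ of closed points of $X$, let $\Sha^2_S(T')\subset H^2(K,T')$ be the group of classes vanishing at all $v\notin S$. Let $\overline{T(K)}_S$ be the closure of $T(K)$ in $\prod_{v\in S}T(K_v)$ for the $v$-adic topologies, and let $\Delta_S(T)$ be the quotient by this closure.

\begin{theo}\label{mainwa}
Let $k$ be a $d$-local field with $d\geq1$, and $T$ a $K$-torus.

a) For each finite set $S$ the local pairings induce exact sequences
$$0\to\overline{T(K)}_S\to\prod_{v\in S}T(K_v)\to\Hom(\Sha^2_S(T'),\Q/\Z),$$
$$0\to\Sha^2(T')\to\Sha^2_S(T')\to\bigoplus_{v\in S}H^2(K_v,T')\to\Hom(T(K),\Q/\Z).$$
The pairing between $\Delta_S(T)$ and $\Sha^2_S(T')/\Sha^2(T')$ has trivial kernel on both sides.

b) The same holds for the set of all closed points, with $\Sha^2_\omega(T')$ in place of $\Sha^2_S(T')$.
\end{theo}

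For the proof we express $\Delta_S(T)$ in terms of $k$-groups. Let $L/K$ be a finite Galois extension with group $G$ splitting $T$. After a separable extension of constants, its model $Y$ satisfies the hypothesis of Proposition \ref{existence}. Put $L_v=L\otimes_KK_v$, with ring of integers $\calo_{L,v}$, and $U_v^N=1+\pi_v^N\calo_{L,v}$. The group of adelic points of $T$ is $T(\A)=(M\otimes\I_L)^G$.

Take a resolution (\ref{flasque}). The image of $P(K_v)$ in $T(K_v)$ is open, and the rational variety $P$ has weak approximation. Hence $\overline{T(K)}_S$ is generated by $T(K)$ and the images of the $P(K_v)$ for $v\in S$. In particular $|G|$ kills $\Delta_S(T)$. Moreover $\Delta_S(T)=T(\A)/W$, where $W$ is generated by $T(K)$, the image of $P(\A)$, and the ad\`eles with trivial components in $S$.

Choose a nonempty finite set $\Sigma\supset S$ containing the points ramified in $L$. Choose $N\geq1$ so large that $(M\otimes U_v^N)^G$ lies in the image of $P(K_v)$ for $v\in S$. Write $\mm$ for the divisor $N\sum_{v\in\Sigma}v$ and for its pullbacks to covers of $X$. Consider the $k$-group $B=M\otimes\pic(Y,\mm)$ and the natural map $\rho:T(\A)\to B$.

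\begin{lem}\label{algebraic}
$(1)$ We have $\Delta_S(T)=\rho(T(\A))/\rho(W)$.

$(2)$ For $v\in\Sigma$ and $N'$ large, the $k$-group $D_v=(M\otimes L_v^\times/U_v^{N'})^G$ has the same image as $T(K_v)$ in $M\otimes L_v^\times/U_v^N$.

$(3)$ The group $\rho(W)$ is the image of a morphism of $k$-groups $D_0\to B$.

$(4)$ The torsion subgroup of $B/\rho(T(\A))$ has finite exponent.
\end{lem}

Here the $k$-group structure on $L_v^\times/U_v^N$ comes from the unit group of the finite $k$-algebra $\calo_{L,v}/\pi_v^N$. The action of $G$ and the map to $\pic(Y,\mm)$ are morphisms.

\begin{proof}
(1) As $L^\times\cap U_\mm=1$, the kernel of $\rho$ is $T(K)\cdot(M\otimes U_\mm)^G$. It lies in $W$ by the choice of $N$.

(2) We use a classical argument from local class field theory. By the normal basis theorem there is a free $\calo_v[G]$-lattice $\Lambda\subset\pi_v^N\calo_{L,v}$ of rank one with $\Lambda^2\subset\pi_v\Lambda$. The group $1+\Lambda$ is complete for the filtration by the $1+\pi_v^j\Lambda$, whose graded pieces are isomorphic to $k(v)[G]$. Hence $H^1(G,M\otimes(1+\Lambda))=0$, and any $N'$ with $U_v^{N'}\subset1+\Lambda$ will do.

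(3) For $v\notin\Sigma$, with decomposition group $H$, we have $L_v^\times=\calo_{L,v}^\times\times\Z[G/H]$. So $T(K_v)$ is generated by $(M\otimes\calo_{L,v}^\times)^G$ and the image of $P(K_v)$, by the defining property of (\ref{flasque}). Therefore
$$\rho(W)=\rho(P(\A))+\sum_{v\in\Sigma-S}\rho(T(K_v)).$$
Write $P=\prod_iR_{L^{H_i}/K}\G$. On the $i$-th factor, the map to $T$ is $x\mapsto\sum_{\sigma\in G/H_i}\sigma m_i\otimes\sigma x$ for some $m_i\in M^{H_i}$. The same formula defines a morphism $\pic(Y/H_i,\mm)\to B$. So we may take
$$D_0=\prod_i\pic(Y/H_i,\mm)\times\prod_{v\in\Sigma-S}D_v.$$

(4) Taking norms shows that $|G|$ kills $B^G/\rho(T(\A))$. The quotient $B/B^G$ embeds in a finite power of $B$, so Corollary \ref{hbcor} $a)$ applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainwa}]
$a)$ By the reciprocity law and local constancy, each $a\in\Sha^2_S(T')$ defines a character of $\Delta_S(T)$. By Proposition \ref{localdual}, this character is zero only if $a\in\Sha^2(T')$.

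Put $D=D_0\times\prod_{v\in S}D_v$. By the lemma, the image of $D\to B$ is $\rho(T(\A))$, and $\Delta_S(T)$ is the cokernel of the morphism $D_0\times\Ker(D\to B)\to D$.

We claim that a character $\chi$ of $\Delta_S(T)$ comes from $\Sha^2_S(T')$ if its pullback to $D$ is continuous. By part (4) of the lemma and Corollary \ref{hbcor} $b)$, it is induced by a continuous character of $B$. By Proposition \ref{existence}, the latter is given by a class
$$\beta\in\widehat T\otimes H^{d+1}(L)=H^2(L,T').$$
Put $a=\cores_{L/K}\beta$. For every $v$ and $\tau\in T(K_v)$, the projection formula gives
$$\langle\tau,a\rangle_v=\sum_{w|v}\langle\tau,\beta\rangle_w=\chi(\rho(\tau)).$$
For $v\notin S$ this is zero, so $a$ vanishes at $v$ by Proposition \ref{localdual}. Thus $a$ lies in $\Sha^2_S(T')$ and induces $\chi$, as claimed.

By Corollary \ref{hbcor} $c)$, the characters in the claim separate the elements of $\Delta_S(T)$. This gives the first sequence and the nondegeneracy.

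For the second sequence, let $(a_v)_{v\in S}$ be orthogonal to $T(K)$. It defines a character $\chi$ of $\Delta_S(T)$. By Proposition \ref{localdual} and Corollary \ref{hbcor} $b)$ over $K_v$, the character $\langle-,a_v\rangle_v$ extends to a continuous character of the $K_v$-group $M\otimes L_v^\times$. If $N$ was chosen large enough, its restriction to $M\otimes\calo_{L,v}^\times$ comes from a continuous character of the $k(v)$-group $M\otimes(\calo_{L,v}/\pi_v^N)^\times$. By Lemma \ref{compare} and (\ref{ringobj}), this character is also continuous for the $k$-group structure. So $\chi$ is continuous on $D_v$ for $v\in S$. It vanishes on $D_0$, and hence comes from some $a\in\Sha^2_S(T')$ by the claim. By Proposition \ref{localdual}, $a$ maps to $(a_v)$.

$b)$ A family lies in $\overline{T(K)}$ if and only if its projection lies in $\overline{T(K)}_S$ for all finite $S$. Since $\Sha^2_\omega(T')$ is the union of the $\Sha^2_S(T')$, the assertion follows from $a)$.
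\end{proof}

\begin{rema}\label{finitecase}
Suppose the groups $T(K_v)/|G|$ are finite, as they are when $k_1$ has characteristic $0$. Then $\prod_vT(K_v)/\overline{T(K)}$ is compact, so the nondegenerate pairing is perfect. Writing $D$ for Pontryagin duals of discrete groups, we get an exact sequence
$$0\to\overline{T(K)}\to\prod_vT(K_v)\to\Sha^2_\omega(T')^D\to\Sha^2(T')^D\to0.$$
This is Izquierdo's sequence. For $p$-adic $k$ its last term is $\Sha^1(T)$ by \cite{HS}, and it becomes the sequence of \cite{HSS}.
\end{rema}

Our examples use the following construction. For a finite \'etale $K$-algebra $K_*\neq0$, embed the torus $F_*=R_{K_*/K}\G/\G$ in a quasi-trivial torus $P_*$, and put $T_*=P_*/F_*$. For every field $\Omega\supset K$ we have
\begin{equation}\label{relbr}
T_*(\Omega)/P_*(\Omega)=H^1(\Omega,F_*)=\Ker(\br\Omega\to\br(\Omega\otimes_KK_*)).
\end{equation}
For $\Omega=K_v$, the resulting map on $T_*(K_v)$ is locally constant.

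We also use an elementary fact. Let $\ell$ be prime and $\theta_1,\theta_2\in H^1(\Omega,\Z/\ell)$.
\begin{itemize}
\item[$(*)$] If a class in $H^1(\Omega,\Q/\Z)$ is killed by the extension defined by $i\theta_1+j\theta_2$ for each nonzero $(i,j)\in(\Z/\ell)^2$, then it is zero.
\end{itemize}
Indeed, the class lies in the group generated by each $i\theta_1+j\theta_2$, and these groups have trivial intersection.

\begin{prop}\label{infinite}
For every local field $k$ of characteristic $p$ there is a torus $T$ over $K=k(x)$ such that $\Delta_{\{0\}}(T)$ is infinite.
\end{prop}

\begin{proof}
Let $K_*$ be the product of the extensions $z^p-z=c/x$, where $c$ runs through the nonzero elements of $\F_p+\F_pt_1^p$, and take $T=T_*$. Above $x=0$ the completions are the fields $k((1/z))$, in which $x$ is a $p$-th power times a principal unit. So for $\theta\in H^1(k,\Z/p)$, the class $\theta\cup x\in\br k((x))$ lies in the group (\ref{relbr}).

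Suppose it comes from a class $\gamma\in\br K$ split by $K_*$. At $v\neq0$ the algebra $K_*$ is unramified, so $\gamma$ has a residue in $H^1(k(v),\Q/\Z)$. This residue is zero by $(*)$. The reciprocity law for $\gamma\cup a$ then gives $\inv(\theta\cup a)=0$ for all $a\in k^\times$, whence $\theta=0$. So the infinite group $H^1(k,\Z/p)$ embeds in $\Delta_{\{0\}}(T)$.
\end{proof}

\section{Unramified classes and reciprocity}\label{rec}

A torus $T$ has a smooth compactification $T^c$ in any characteristic \cite{CTHS}. The group $H^{d+2}_\nr(K(T),\Q/\Z(d+1))$ consists of the classes in $H^{d+2}(K(T))$ that come from every local ring of $T^c$. Such a class $\alpha$ has a value $\alpha(\tau)\in H^{d+2}(\Omega)$ at each point $\tau\in T^c(\Omega)$. The value depends only on the $R$-equivalence class of $\tau$, because unramified classes on the projective line are constant (see \cite{BM}, \S5). The pairing (\ref{nrpairing}) is $((\tau_v),\alpha)\mapsto\sum_v\inv_v\alpha(\tau_v)$. As in \cite{HSS}, the sum is finite and vanishes on $\overline{T(K)}$.

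\begin{theo}\label{recyes}
Let $k$ be a local field of any characteristic, and $T$ a $K$-torus. There is a homomorphism
$$u:\Sha^2_\omega(T')\to H^3_\nr(K(T),\Q/\Z(2))$$
such that $\overline{T(K)}$ is exactly the set of families orthogonal to the image of $u$.
\end{theo}

The proof needs a Hasse principle due to Lichtenbaum \cite{Li} in characteristic $0$, and to Saito \cite{Sa} for smooth curves in characteristic $p$. Our covers of $X$ need not be smooth, so we give an argument along Saito's lines that includes them.

\begin{lem}\label{brauer}
If $k$ is a local field and $L/K$ is finite separable, the map $\br L\to\prod_w\br L_w$ is injective.
\end{lem}

\begin{proof}
Assume that $k$ has characteristic $p$, and let $\gamma$ lie in the kernel. Let $\mathcal Y$ be a regular projective model of $L$ over $\calo$. Let $C$ be a component of its special fibre, and $y\in C$ a regular closed point lying on no other component. Write the completion of $L$ along $C$ as $\F(C)((z))$, and embed it in the $2$-local field $\Omega=\F(C)_y((z))$.

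For $f\in L^\times$, the class $\gamma\cup f$ has no residue along horizontal curves. The iterated residues along the curves through $y$ have sum zero (\cite{Ka86}, Proposition 1.7). Hence $\inv_\Omega(\gamma\cup f)=0$. By (K1), the character of $\Omega^\times$ defined by $\gamma$ factors through a locally constant character of $\Z\times(\F(C)_y[z]/z^N)^\times$ for some $N$. The image of $L^\times$ is dense in this group. So the character is zero, and $\gamma$ vanishes in $\br\Omega$.

The extension $\Omega/\F(C)((z))$ has ramification index one and separable residue field extension, so it preserves Swan conductors (\cite{Ka89}, \S6). Therefore $\gamma$ is tame along $C$. Its residue in $H^1(\F(C),\Q/\Z)$ vanishes at almost all $y$, and is zero by Chebotarev's theorem. By purity $\gamma$ lies in $\br\mathcal Y$, which is zero (\cite{Gro}, Theorem 3.1 and Remark 2.5).
\end{proof}

\begin{proof}[Proof of Theorem \ref{recyes}]
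The dual of (\ref{flasque}) gives an exact sequence
$$0\to H^1(K,F')\to H^2(K,T')\to H^2(K,P').$$
Let $a\in\Sha^2_\omega(T')$. For each $v$, the image of $P(K_v)$ lies in $\overline{T(K)}$, so it is orthogonal to $a$. By Proposition \ref{localdual}, the image of $a$ in $H^2(K,P')$ vanishes at every $v$. This group is a sum of Brauer groups of finite separable extensions of $K$, so the image is zero by Lemma \ref{brauer}. Thus $a$ comes from a unique $a'\in H^1(K,F')$.

From here we use the construction of \cite{HSS}. As $F$ is flasque, the $F$-torsor $P\to T$ extends to $T^c$ (\cite{CTS}, Theorem 2.2). Let $\xi\in H^1(T^c,F)$ be its class, and let $u(a)$ be the unramified class defined by $\xi\cup a'\in H^4(T^c,\Z(2))$. For $\tau\in T(K_v)$, the class $\xi(\tau)$ is the coboundary of $\tau$. The compatibility of cup products with coboundaries gives $\inv_vu(a)(\tau)=\pm\langle\tau,a\rangle_v$, with a sign independent of $v$. We conclude by Theorem \ref{mainwa} $b)$.
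\end{proof}

The restriction to $d=1$ cannot be removed, for any field.

\begin{theo}\label{recno}
Let $k$ be a $d$-local field with $d\geq2$, and $K=k(x)$. There are a $K$-torus $T$ and a family $(\tau_v)\in\prod_vT(K_v)$ orthogonal to $H^{d+2}_\nr(K(T),\Q/\Z(d+1))$, such that $\tau_0$ is not in the closure of $T(K)$ in $T(K_0)$.
\end{theo}

The example starts from a failure of Lemma \ref{brauer}. Such failures over $\Q_p((t))$ were found by Izquierdo \cite{Iz}. To control all unramified classes, we need one that disappears over an extension of $k$ in which the relevant cohomology of $k$ survives.

Put $\ell=2$ if $p\neq2$, and $\ell=3$ if $p=2$. Write $s=t_1$ and $t=t_d$. Let $\nu$ be the henselian valuation of rank $d$ on $k$, with residue field $k_0$ and value group $\Gamma$. Let $k'/k$ be the $\nu$-unramified extension of degree $\ell$, defined by $\theta\in H^1(k,\Z/\ell)$. Set $\gamma=\theta\cup t\in\br k$.

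\begin{lem}\label{curve}
There are a smooth projective geometrically integral $k$-curve $Y$ and a separable field extension $\tilde k/k$ with the following properties.

$(1)$ The class $\gamma$ is nonzero over $k(Y)$ and zero over $\tilde k(Y)$.

$(2)$ For every finite extension $l/k$, the ring $\tilde l=l\otimes_k\tilde k$ is a field, and the maps $H^q(l)\to H^q(\tilde l)$ are injective on $\ell$-primary torsion.
\end{lem}

\begin{proof}
Adjoin a positive infinitesimal $\eta$ to $\Gamma\otimes\Q$. Extend $\nu$ to $k(z)$ by $\nu(z)=(\nu(t)-\eta)/\ell$, and let $\tilde k$ be the henselization. The valuation extends uniquely to $l(z)$, so $\tilde l$ is a field. It has the same residue field as $l$, and its value group is $\Gamma_l\oplus\Z\nu(z)$. Adjoin to $\tilde l$ a compatible system of roots of $z$ of order prime to $p$. The resulting field has the same tame Galois group as $l$. Since $\ell\neq p$, this proves (2).

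Put $u=t/z^\ell$. Then $\gamma=\theta\cup u$ over $\tilde k$, and $0<\nu(u)<\nu(s)$.

If $\ell=2$, write $k'=k(\sqrt\epsilon)$ with $\nu(\epsilon)=0$. Let $Y$ be the smooth projective model of
$$\epsilon y^2=(\epsilon x^2-1)^2-4s.$$
By Hensel's lemma $1+u+s/u=c^2$ for some $c\in\tilde k$. On $Y$ we have
$$(2u+1-\epsilon x^2)^2-\epsilon y^2=4u(c^2-\epsilon x^2).$$
So $u$ is a norm from $\tilde k(Y)(\sqrt\epsilon)$, and $\gamma$ vanishes over $\tilde k(Y)$.

If $\ell=3$, let $Y$ be the cubic $N_{k'/k}(\xi)=s\tr_{k'/k}(\xi^3)$ in the projective plane attached to $k'$. Represent $\gamma$ over $\tilde k$ by the cyclic algebra with relations $j^3=u$ and $j\xi=\sigma(\xi)j$. For $c\in\tilde k$, the element $\xi+\sigma^{-1}(\xi)j+c\,\sigma^{-2}(\xi)j^2$ has reduced norm
$$(1+u+u^2c^3)N(\xi)-uc\tr(\xi^3).$$
By Hensel's lemma we can solve $c=(s/u)(1+u+u^2c^3)$. For this $c$ the reduced norm vanishes at the generic point of $Y$. So again $\gamma$ vanishes over $\tilde k(Y)$.

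As $d\geq2$, the elements $s$, $1-4s$ and $1-27s^3$ are units in $\calo$. Hence in both cases the equation of $Y$ has smooth geometrically integral reduction over $\kappa$. This gives a discrete valuation on $k(Y)$ with uniformizer $t$, in whose residue field $\kappa$ is algebraically closed. The residue of $\gamma$ there is the image of $\theta$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recno}]
Choose a separable finite map $Y\to\PP^1_k$. Let $k'_0,\dots,k'_\ell$ be the extensions of degree $\ell$ of $k(\mu_\ell)$ inside $k'(\mu_\ell,t^{1/\ell})$. Each of them splits $\gamma$, because the product of $\theta$ with a $\nu$-unit is zero. Put
$$K_*=k(Y)\times\prod_ik'_i(x),\qquad T=T_*.$$

By Lemma \ref{curve} (1), $\gamma$ vanishes in $\br Y_{\tilde k}$. By (2) it therefore vanishes over the residue field of each closed point of $Y$, and hence over the corresponding completion of $k(Y)$. By (\ref{relbr}) we can choose $\tau_v\in T(K_v)$ with class $\gamma$ for every $v$. We can also choose $\tilde\tau\in T(\tilde K)$ with class $\gamma$, where $\tilde K=\tilde k(x)$.

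Suppose $\tau_0$ lies in the closure of $T(K)$. Then some $\gamma'\in\br K$ is split by $K_*$ and equals $\gamma$ over $K_0$. We may assume that $\gamma'$ is $\ell$-primary. Its residue at any $v$ is killed by all the $k'_i$. So it is zero over $k(v)(\mu_\ell)$ by $(*)$, and hence over $k(v)$. Thus $\gamma'$ is constant, and $\gamma'=\gamma$. This is impossible, since $k(Y)$ does not split $\gamma$.

Now let $\alpha$ be an unramified class. Over $K_vk'$ the point $\tau_v$ lifts to $P_*$, so it is $R$-equivalent to $1$. Hence $\ell$ kills $\alpha(\tau_v)-\alpha(1)$. If $\alpha$ has order prime to $\ell$, orthogonality therefore follows from the reciprocity law for $\alpha(1)$.

Assume then that $\alpha$ is $\ell$-primary. We compute the residues of $\alpha(\tilde\tau)$ at the closed points $\tilde v$ of $\PP^1_{\tilde k}$.
\begin{itemize}
\item If $\tilde v$ lies over the generic point of $\PP^1_k$, its valuation is trivial on $K$. Then $\tilde\tau$ extends to a point of $T^c$ with values in the valuation ring, so the residue is zero.
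\item If $\tilde v$ lies over a closed point $v$, then $\tilde K_{\tilde v}/K_v$ has ramification index one and residue field $k(v)\otimes_k\tilde k$. Over $\tilde K_{\tilde v}$ the points $\tilde\tau$ and $\tau_v$ have the same class in (\ref{relbr}), so they are $R$-equivalent. The residue is therefore the image of $\partial_v\alpha(\tau_v)$.
\end{itemize}
By Weil reciprocity on $\PP^1_{\tilde k}$, the class
$$\sum_v\cores_{k(v)/k}\partial_v\alpha(\tau_v)\in H^{d+1}(k)$$
vanishes over $\tilde k$. It is zero by Lemma \ref{curve} (2). Its invariant is $\sum_v\inv_v\alpha(\tau_v)$, which completes the proof.
\end{proof}

\begin{remas}
1. For any $d$, the cup product of $a\in\Sha^2_\omega(T')$ with the tautological point of $T$ is a class in $H^{d+3}(T,\Z(d+1))$. By Theorem \ref{mainwa}, these classes cut out $\overline{T(K)}$. So a reciprocity obstruction always suffices if one allows ramification along $T^c-T$. Theorem \ref{recno} shows that for $d\geq2$ one has to allow it.\smallskip

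2. We have extended the two approximation theorems of \cite{HSS}. We have not constructed an analogue of its nine-term Poitou--Tate sequence over the new base fields, and the proofs above do not need one.
\end{remas}

\end{document}
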